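# One-vertex triangulations of the 3-sphere in which every edge is the same knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibarra, Mathews, Purcell and Spreer proved that every knot $K$ is an edge of some one-vertex triangulation of $S^3$. We prove that there is a one-vertex triangulation of $S^3$ in which *every* edge has knot type $K$. More generally, any bouquet of circles in $S^3$ extends to a one-vertex triangulation whose remaining edges all have type $K$. This determines which sets of knots occur as the set of edge types of a one-vertex 3-sphere.

## 1. Introduction

A *triangulation* is a decomposition of a 3-manifold into tetrahedra whose faces are glued in pairs. It need not be simplicial. If it has only one vertex, then each edge is a knot.

### Previous results

Ibarra, Mathews, Purcell and Spreer [IMPS] proved that one edge can be prescribed: for every knot $K$, some one-vertex triangulation of $S^3$ has an edge of type $K$. Twist knots had been treated in [BGP]. He, Sedgwick and Spreer [HSS] gave another construction starting from a knot diagram. Lin and Spreer [LS] gave conjecturally minimal triangulations for torus knots. In these results the remaining edges cannot be chosen.

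Controlling all edges at once is harder. Burton and He [BH] checked that each of the 422,533,279 one-vertex 3-spheres with at most ten tetrahedra has an unknotted edge. By a targeted computer search they then found examples, and from them an infinite family, with no unknotted edge. This disproved a conjecture of Schleimer. Their method does not prescribe the knot types that occur.

### New results

**Theorem A.** *For every knot $K$ there is a one-vertex triangulation of $S^3$ in which every edge has knot type $K$.*

To our knowledge, this was not previously known for any nontrivial knot. There is also a relative version. A *bouquet* is a finite graph with one vertex.

**Theorem B.** *Let $K$ be a knot and let $L\subset S^3$ be a piecewise linear bouquet. There is a one-vertex triangulation of $S^3$ in which the loops of $L$ are edges and every other edge has type $K$.*

*In particular, a set of knot types is the set of edge types of a one-vertex triangulation of $S^3$ if and only if it is finite and nonempty.*

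Theorem A has consequences for other manifolds. A knot in an oriented 3-manifold *has $K$ as a local knot* if some ball meets it in a single arc of type $K$.

**Theorem C.** *For every knot $K$, every closed connected oriented 3-manifold has a one-vertex triangulation in which every edge has $K$ as a local knot.*

**Corollary D.** *Every closed orientable Seifert fibred space that is not covered by $S^2\times\mathbb R$ has a one-vertex triangulation in which no edge is isotopic to a Seifert fibre. In particular, every lens space other than $S^2\times S^1$ has a one-vertex triangulation in which no edge is the core of a Heegaard solid torus.*

Burton and He [BH] found such triangulations of particular manifolds by computer.

These are existence results. We do not claim to improve the bounds on the number of tetrahedra known for a single prescribed edge.

### Method

We work with the dual spine, in the spirit of Bing's house. Section 3 reduces Theorem A to constructing a partition of $S^3$ into balls, joined by a tree, such that certain *contact knots* all have type $K$. Section 4 collects tools on spatial graphs. Section 5 constructs a partition of a handlebody that does not depend on $K$, and then embeds it so that each contact knot is either $K$ or trivial. Section 6 fills the exterior with three more balls and makes one local change to the tree. This turns all the trivial contact knots into $K$ and leaves the other knot types unchanged.

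We adapt four known ideas: Kinoshita's realisation theorem for $\theta_n$-curves [Ki]; Ozawa's method of removing self-crossings [Oz], as used in [BM]; three-page embeddings, as in [Dy]; and tubes running along the walls of a spine, as in the snakes of [KSS]. We prove the versions that we need.

## 2. Conventions

We work in the piecewise linear category and use regular neighbourhood theory [RS]. Knots are unoriented, and mirror images are distinguished. In a tree $\Gamma$, the arc from $a$ to $b$ is written $\Gamma[a,b]$.

A properly embedded arc in a 3-ball has a knot type, obtained by closing it up along the boundary. We call it a *chord* if this type is trivial. A *trivial tangle* is a family of disjoint proper arcs that are simultaneously parallel into the boundary. We use the following standard facts.

**(C1)** Two distinct boundary points of a ball are joined by a chord, which is unique up to isotopy fixing the boundary. If the ball is a cone on its boundary, any two radii form a chord. A simple arc in the boundary, pushed inwards, is also a chord.

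**(C2)** Suppose a proper disc cuts a ball $B$ into two balls. A chord of either piece with ends on $\partial B$ is a chord of $B$. So is the union of a chord from each piece, if the two share one endpoint in the interior of the disc and their other ends lie on $\partial B$.

**(C3)** Call an arc *U-shaped* if its height first decreases and then increases. In $D^2\times I$, a family of disjoint monotone or U-shaped arcs with ends on the top and bottom is a trivial tangle. A single proper arc with at most one interior extremum is a chord. A knot with only one maximum is trivial.

## 3. From houses to triangulations

### 3.1. Spines

A compact 2-dimensional polyhedron is *simple* if the link of each point is a circle, a theta graph, or the complete graph on four vertices. Points of the last two kinds form the *singular graph*, and points of the last kind are *true vertices*. The components of the nonsingular set are *walls*.

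By a *spine* we mean a simple polyhedron $P\subset S^3$ such that cutting $S^3$ along $P$ gives a single ball $B$. A point of a wall has two preimages in $\partial B$. The image of a chord joining them is the *dual knot* of that wall.

A spine is *special* if its walls are open discs and its singular graph is connected and contains a true vertex. Special spines are dual to one-vertex triangulations of $S^3$ [Ma, §1.1]. Regarding $B$ as a cone, the vertex is the cone point, and each wall is crossed by one edge, made of two radii. Thus the edges are the dual knots.

**Lemma 1.**

(a) *A spine with connected singular graph is special.*

(b) *If all dual knots of some spine have type $K$, then there is a special spine with the same property.*

*Proof.* Let $P$ be a spine. No wall is a closed surface, because $S^3\setminus P$ is connected.

Let $\gamma$ be a simple closed curve in a wall. Its preimage in $\partial B$ double covers it. If the preimage were connected, a disc in $B$ bounded by it would give a projective plane in $S^3$, which is impossible. So the preimage consists of two circles. They bound disjoint proper discs in $B$, whose images form a sphere $\Sigma$ with $\Sigma\cap P=\gamma$.

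Hence every simple closed curve in a wall separates that wall, and the walls are planar. If $\gamma$ bounds no disc in its wall, then both sides of $\Sigma$ contain singular points. Otherwise the part of $P$ on one side would be a compact planar surface with boundary $\gamma$, that is, a disc.

(a) If the singular graph is connected, it lies on one side of each such sphere. So all walls are open discs. Suppose there is no true vertex, so that the singular graph is a circle. Since $S^3$ is obtained from $P$ by attaching one 3-cell, $\chi(P)=1$ and $H_1(P)=0$. The first equality forces $P$ to have exactly one wall, attached to the circle by a threefold covering. Then $H_1(P)=\mathbb Z/3$, a contradiction.

(b) Suppose the singular graph is disconnected. Since $P$ is connected, some wall is not a disc. Choose $\gamma$ in that wall, bounding no disc there.

The two proper discs cut $B$ into three balls. Let $B_0$ be the middle one. One side $U$ of $\Sigma$ is the image of $B_0$, and the other side $U'$ is the image of the other two balls. Replace $P\cap U'$ by a proper disc in the ball $U'$ with boundary $\gamma$, and call the result $P'$.

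Then $P'$ is simple. Cutting along it gives $B_0$ with two balls attached along discs, so $P'$ is a spine. Every wall of $P'$ meets the interior of $U$, so by (C2) its dual knot is the image of a chord of $B_0$. This is also a dual knot of $P$. The singular graph of $P'$ has fewer components than that of $P$. Repeat until (a) applies. ∎

### 3.2. Houses

A *house* in a compact 3-manifold consists of:

- finitely many embedded closed 3-balls $R_1,\dots,R_n$, the *rooms*, which cover the manifold and have disjoint interiors;
- a finite tree $\Gamma\subset\bigcup_i\partial R_i$;
- distinct points $a_1,\dots,a_n$, the *doors*, where $a_i$ is an isolated point of $\Gamma\cap R_i$.

No general position is assumed. A house has two kinds of *contact knots*.

- **Room–tree.** For $p\in\Gamma\cap R_i$ with $p\neq a_i$, take the union of $\Gamma[a_i,p]$ and a chord of $R_i$ from $a_i$ to $p$.
- **Room–room.** For $i\ne j$ and $p\in(R_i\cap R_j)\setminus\Gamma[a_i,a_j]$, take the union of $\Gamma[a_i,a_j]$, a chord of $R_i$ from $a_i$ to $p$, and a chord of $R_j$ from $a_j$ to $p$.

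In each case we call $p$ an *allowed point* for that contact.

**Lemma 2.**

(a) *Moving $p$ along a path of allowed points changes a contact knot by an isotopy.*

(b) *Suppose a path of allowed points for $R_i,R_j$ ends at the door $a_j$. Then its contact knots are isotopic to the room–tree contact knot of $R_i$ at $a_j$.*

*Proof.* Regard the rooms as cones and take all chords to be pairs of radii. Consider a short segment of the path. The cones over this segment in the one or two rooms concerned form an embedded disc. The knots associated with the two ends of the segment differ by a move across this disc. In (b), the last move replaces the two radii in $R_j$ and the radius of $R_i$ to $p$ by the radius of $R_i$ to $a_j$. ∎

**Proposition 3.** *If $S^3$ has a house all of whose contact knots have type $K$, then it has a one-vertex triangulation all of whose edges have type $K$.*

*Proof.* We thicken the tree, put the rooms in general position, and open the doors.

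Choose a simplicial triangulation of $S^3$ in which the rooms and $\Gamma$ are subcomplexes and the doors are vertices. For a simplex $\sigma$ with barycentre $\hat\sigma$, let $h_\sigma$ be the 3-cell dual to the vertex $\hat\sigma$ of the barycentric subdivision. It is a cone with apex $\hat\sigma$. These cells are the usual handles of the triangulation. Two of them meet exactly when one simplex is a face of the other, and then they meet in a disc. The union of their boundaries is a simple polyhedron.

Give $\sigma$ colour $0$ if $\sigma\subset\Gamma$. Otherwise give it any colour $j$ with $\sigma\subset R_j$. Let $Y_j$ be the union of the cells of colour $j$. The set $Y_0$ consists of balls glued along discs in the pattern of a tree, so it is a ball.

Fix $j\geq1$. The cells $h_\sigma$ with $\sigma\subset\partial R_j$ form a bicollar $\partial R_j\times[-1,1]$ in which
$$h_\sigma=(h_\sigma\cap\partial R_j)\times[-1,1].$$
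This product structure is built cell by cell by coning, so the fibre through $\hat\sigma$ consists of two radii. Let $R_j^\circ$ be the closure of $R_j$ minus the bicollar. It is a ball, and all its cells have colour $j$. Therefore
$$Y_j=R_j^\circ\cup(C_j\times[-1,1])$$
for a subsurface $C_j\subset\partial R_j$. This has three consequences.

1. $Y_j$ is a ball.
2. A chord of $R_j^\circ$, extended by a fibre if it ends on $C_j\times[-1,1]$, is a chord of $Y_j$.
3. If $\sigma\subset\partial R_j$ does not have colour $j$, then $E(\sigma,j)=h_\sigma\cap Y_j$ is a disc. It consists of the end disc $h_\sigma\cap R_j^\circ$ and some rectangles in the side of $h_\sigma$.

Every face between cells of different colours lies in some $E(\sigma,j)$. Indeed, if $\sigma<\tau$ have different colours, then the colour $j$ of $\tau$ is nonzero and $\sigma\subset\partial R_j$.

The discs $E(a_j,j)$ are pairwise disjoint. Each is an entire component of $Y_0\cap Y_j$, because no edge of $\Gamma$ at $a_j$ lies in $R_j$. Remove their interiors from the simple polyhedron $\bigcup_{j\ge 0}\partial Y_j$. The result $P$ is again simple. Cutting along $P$ gives $Y_0$ with each $Y_j$ attached along one disc. So $P$ is a spine.

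Every wall of $P$ contains the interior of a disc $E(\sigma,j)$ with $\sigma\ne a_j$. Let $i$ be the colour of $\sigma$ and put $p=\hat\sigma$. If $i=0$, then $p$ is allowed for $R_j$ and the tree. If $i\ne0$, then $p\notin\Gamma$, and $p$ is allowed for $R_i,R_j$. Let $\kappa$ be the corresponding contact knot, with its chords chosen to follow fibres in the collars.

The knot $\kappa$ crosses $P$ exactly once, in $E(\sigma,j)$. It meets $Y_0$ in a chord by (C2), since it crosses each cell along its tree path in two radii. It meets $Y_j$ in a chord by consequence 2. If $i\ne0$, it meets $Y_i$ in a chord of $R_i^\circ$ followed by two radii joining the end discs of $h_\sigma$. Again by consequence 2, this is a chord of $Y_i$.

By (C2), $\kappa$ is the dual knot of the wall. Thus all dual knots of $P$ have type $K$, and Lemma 1(b) completes the proof. ∎

## 4. Spatial graphs

### 4.1. Prescribing knot types

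Let $H$ be an orientable handlebody with a given decomposition into 0-handles and 1-handles. Call a simple closed curve in $H$ *regular* if it meets each 0-handle in a trivial tangle, and meets each 1-handle either not at all or in a single chord joining its two feet.

**Lemma 4.** *Let $\gamma_1,\dots,\gamma_N$ be regular curves, not necessarily disjoint. Suppose that each $\gamma_k$ runs over 1-handles $g_k,g_k'$, possibly equal, such that no earlier curve runs over both. Then, for any knot types $J_1,\dots,J_N$, there is an embedding $H\subset S^3$ in which each $\gamma_k$ has type $J_k$.*

*Proof.* Start with any embedding and treat the curves in order. Any two knot types are related by crossing changes. It therefore suffices to realise one arbitrary crossing change of $\gamma_k$ without changing the types of the earlier curves.

A ball containing a trivial tangle is a regular neighbourhood of a tree containing that tangle: make the strands vertical and join them by a horizontal arc. We can add branches leading to any other feet on the ball. Hence $H$ is a regular neighbourhood of a graph $G$ that contains $\gamma_k$ and has one edge through each 1-handle.

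A crossing change pushes one strand along an arc $\alpha$ and through another strand, where $\alpha\cap\gamma_k=\partial\alpha$. Slide the ends of $\alpha$ along $\gamma_k$ until one lies in $g_k$ and the other in $g_k'$. By general position, make the interior of $\alpha$ disjoint from $G$. Neither operation affects the knot type that the crossing change produces.

Shrink $H$, by an ambient isotopy fixing $G$, to a thin neighbourhood of $G$. Now perform the crossing change by pushing the tube $g_k$ along $\alpha$ and through the tube $g_k'$. The embedding of $H$ minus $g_k$ is unchanged. The embedding of $H$ minus $g_k'$ changes by an ambient isotopy. Every earlier curve lies in one of these two sets. ∎

Take two 0-handles joined by $N$ 1-handles. Lemma 4 then gives Kinoshita's theorem [Ki]: the $\binom N2$ cycles of a graph with two vertices and $N$ edges between them can be given arbitrary knot types.

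### 4.2. Diagrams and books

**Lemma 5.** *In a diagram of a spatial graph, let $\pi$ be an edge path with distinct vertices, and let $w$ be its first edge. Suppose that every self-crossing of $\pi$ involves $w$. Then there is an isotopy of the graph, changing the diagram only along $w$, after which $\pi$ has no self-crossings.*

*Proof.* Let $\eta$ be the terminal segment of $\pi$ that begins at its last passage through a self-crossing. The other strand at that crossing comes earlier in $\pi$, so it belongs to $w$.

Push this strand along $\eta$ and past the terminal vertex. Keep it above everything if it was the over-strand, and below everything otherwise. This is an isotopy. The new strand follows the boundary of a thin neighbourhood of $\eta$. So it crosses only strands that cross $\eta$ or branch off at its vertices, and none of these belongs to $\pi$. The number of self-crossings has decreased, and we repeat. ∎

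The *book* in $S^3=\mathbb R^3\cup\{\infty\}$ is the union of the plane $\{z=0\}$ and the half-plane $\{y=0,\ z\ge0\}$. Its three *pages* meet along the $x$-axis, the *binding*. It cuts $S^3$ into three balls, the *wedges*.

Any diagram gives an embedding of its graph in the book. First isotope the plane so that a short piece of the over-strand at each crossing lies on the binding. Then lift these pieces to small arches in the vertical page. We call this *book position*.

An arc in a diagram is *layered* if it is the concatenation of two arcs without self-crossings, one of which passes over the other at every crossing between them. In particular, an arc without self-crossings is layered.

**Lemma 6.** *Let $\pi$ be a layered arc of a graph in book position, with both ends in a wedge $A$. Then $\pi$ and a chord of $A$ with the same ends form a trivial knot.*

*Proof.* If an end of $\pi$ lies on an arch above the plane, then that arch lies in $\partial A$. We can shorten $\pi$ to the foot of the arch without changing the knot type. (If $\pi$ lies within one arch, the lemma is immediate.) So assume that both ends lie in the horizontal plane.

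Take the chord to be a simple arc in the horizontal face of $A$, pushed slightly into $A$. If $A$ is an upper wedge, choose the interior of this arc away from the binding. The chord then passes over $\pi$ at every crossing. If $A$ is the lower wedge, it passes under $\pi$ at every crossing.

The knot diagram now consists of at most three arcs without self-crossings, linearly ordered by height. Traversing them from the highest to the lowest shows that the diagram is descending. So the knot is trivial. ∎

A *book ball* is a copy of a small ball centred on the binding, together with its three pages. These divide it into three *sectors*. The closed exterior of such a ball is again a book ball.

**Lemma 7.** *Let $Q\subset S^3$ be a book ball. Let $r\in\partial Q$ be an end of its binding, and let $s_1,\dots,s_N\in\partial Q$, $N\geq 2$, be distinct points of one page, off the binding. There is a tree $\Lambda$ in the pages, meeting $\partial Q$ exactly in its leaves $r,s_1,\dots,s_N$, such that:*

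(a) *each $\Lambda[s_i,s_k]$ with $i\ne k$ has type $K$;*

(b) *each $\Lambda[r,s_i]$ is a chord of $Q$;*

(c) *if $p\in\Lambda\cap\operatorname{int}Q$ lies in a sector $X$, then $\Lambda[r,p]$, followed by a chord of $X$ from $p$ to an interior point of the disc $X\cap\partial Q$, is a chord of $Q$.*

*Proof.* By Lemma 4, there is a spatial graph with two vertices $o,\omega$ and $N$ edges between them in which every cycle has type $K$. By Lemma 5, it has a diagram in which no edge crosses itself. Add an edge $\rho$ from $\omega$ to $o$ that has no self-crossings and passes over everything. Then $\rho$, followed by an initial segment of any other edge, is layered.

Put this graph in book position with $\omega$ on the binding. Arrange that $\rho$ leaves $\omega$ along the binding and that the other edges leave $\omega$ in one horizontal page.

The exterior of a small ball about $\omega$ can be identified with $Q$, with its pages and marked points. We may assume that the identification preserves orientation, since $Q$ has a reflection fixing the marked page. Let $\Lambda$ be the part of the graph in $Q$.

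The type of a proper arc in $Q$ is that of the knot obtained by adding two radii at $\omega$. This gives (a). In (b), the resulting knot has a descending diagram. In (c), one added radius extends the chord of $X$ to a chord of the whole wedge, and Lemma 6 applies. ∎

## 5. A house in a handlebody

### 5.1. Construction

Put $D=[-2,2]^2$ and $W=D\times[-1,2]$. The last coordinate $z$ is the height. We divide $W$ into a pyramid, tiles above it, and slabs below it. Then we attach 1-handles.

**The pyramid.** Let $\Delta\subset D$ be the equilateral triangle centred at the origin with vertices $v_1=(1,0)$, $v_2$, $v_3$. Let $\Pi$ be the pyramid with base $\Delta\times\{0\}$ and apex $(0,0,1)$. Let $V_j$ be the vertical triangle spanned by the axis of $\Pi$ and $(v_j,0)$. The three triangles $V_j$ cut $\Pi$ into three tetrahedra. Let $X_j$ be the one not containing $(v_j,0)$.

Mark the following points:

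- $o=(0,0,1/6)$ and $o'=(0,0,1/3)$;
- the midpoint $u_j$ of the sloping edge of $V_j$, at height $1/2$;
- an interior point $a_j$ of the sloping face of $X_j$, at height $3/4$.

**The tiles.** Choose a linear simplicial triangulation of $D$, with triangles $\tau_1,\dots,\tau_n$ of diameter less than $1/4$, in which the projections of the $X_j$ are subcomplexes. Require the projections of the six points $u_j,a_j$ to be vertices whose closed stars are pairwise disjoint and lie in $\operatorname{int}\Delta$. The *tile* $T_i$ is the closure of $(\tau_i\times[0,2])\setminus\Pi$. It is convex.

**The slabs.** Put $m=2n+4$. Cut $D\times[-1,0]$ into $m$ convex *slabs* by the planes $x=k/m$, for $1\le k<m$. Each tile meets at most $m/4+2$ slabs, and so misses at least $n$ of them. We can therefore number the slabs $S_1,\dots,S_m$ so that
$$S_i\cap T_i=\varnothing\qquad(1\le i\le n).$$
Choose a point $b_k=(x_k,0,0)$, with $0<x_k<1$, in the interior of the top face of $S_k$. For $l=1,2,3$, put
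$$c_l'=(l/m,0,0),\qquad c_l=(l/m,0,-1).$$

**The handles.** Form an orientable handlebody $H$ by attaching the following 1-handles to $W$.

- For $j=1,2,3$, attach a handle $F_j$ to two small discs in the top of $W$, centred above $u_j$ and $a_j$. The tiles cut each foot into sectors. Extend each sector, as a product, to the middle disc of $F_j$. Call this extension the *sleeve* of its tile.
- For $i=1,\dots,n$, attach a handle $w_i$. One foot is a small disc in the bottom face of $S_i$, centred below $b_i$. The other is a small disc in the interior of the top face of $T_i$, away from the feet of the $F_j$.

Each tile has at most one sleeve. Write $\widehat T_i$ for $T_i$ together with its sleeve, if it has one.

**The rooms.** These are $X_1,X_2,X_3$, with doors $a_1,a_2,a_3$, and
$$R_i=S_i\cup w_i\cup\widehat T_i\quad(i\le n),\qquad R_k=S_k\quad(k>n),$$
with doors $b_1,\dots,b_m$. Each is a ball.

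**The tree.** Let $\Gamma$ be the union of:

- the segments from $o$ to all the points $b_k$ and $c_l'$, which we call *legs*;
- the vertical segments $c_l'c_l$;
- the segment $oo'$;
- for each $j$, the path from $o'$ straight to $u_j$, then vertically to the top of $W$, along the core of $F_j$, and vertically down to $a_j$.

The legs lie in $V_1$, and $o'u_j$ lies in $V_j$. All of $\Gamma$ lies in the boundaries of the rooms, and each door is isolated in the intersection of $\Gamma$ with its own room. So this is a house in $H$. Note that $\Gamma\cap\partial H=\{c_1,c_2,c_3\}$ and that the $X_j$ miss $\partial H$.

Two legs, together with the vertical segments from their lower ends to the bottom of $W$, form an arc that we call a *hoop*. A hoop cuts off a disc in $W\cap\{y=0\}$ that misses every tile. It can be pushed across this disc to a chord of $W\cap\{z\le-1/2\}$.

Say that a contact knot *turns* if its path in $\Gamma$ contains two legs.

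### 5.2. The contact knots

**Proposition 8.** *There is an embedding $H\subset S^3$ in which every contact knot that turns is trivial, and every other contact knot has type $K$.*

*Proof.* By (C2), we may choose chords of the rooms piece by piece. A chord from $b_i$ to a point of $S_i$ stays in $S_i$. A chord from $b_i$ to a point of $\widehat T_i$ goes straight down, follows the core of $w_i$, and enters $T_i$ from the top.

In a convex piece we use two segments through an interior point. We take them to be monotone if the ends have different heights, and U-shaped otherwise. The latter is possible because no chord used here has both ends at the lowest level of its piece. Contact knots touching $\partial H$ may be pushed slightly inwards.

The *basic loop* of a 1-handle is its core together with a chord of $W$. By (C1) it is well defined up to isotopy.

The following list covers all contacts. The handles $w_i$ contribute none, since they touch neither $\Gamma$ nor any other room.

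**(1) $X_j$ and the tree.** The contact point $p$ has height at most $1/2$. The knot runs over $F_j$. Within $W$, it descends from the top through $u_j$ to $o'$, follows $\Gamma$ monotonically up or down to $p$, and ascends through $a_j$ to the top. This arc is U-shaped. So the knot is the basic loop of $F_j$.

**(2) $X_j$ and $S_k$.** The knot runs over $F_j$. Within $W$, it descends through $u_j,o',o,b_k$ into $S_k$, and then ascends through $p$ and $a_j$. It too is the basic loop of $F_j$.

**(3) $X_j$ and $X_k$.** The allowed set is $V_l\setminus\{o'\}$, where $\{j,k,l\}=\{1,2,3\}$. It is connected, so by Lemma 2 there is just one knot to consider. Choose $p$ below height $3/4$. The knot runs over $F_j$ and $F_k$. It meets $W$ in two U-shaped arcs, one through $u_j,o',u_k$ and one through $a_j,p,a_k$. It is therefore regular.

**(4) $X_j$ and $T_i$.** The allowed set is the convex set $X_j\cap T_i$, with the vertex $a_j$ removed if it is present. It is connected, so again there is just one knot. This knot runs over $F_j$ and $w_i$. It meets $W$ in a monotone arc through $u_j,o',o,b_i$ and a U-shaped arc through $p,a_j$. It is regular.

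**(5) $\widehat T_i$ and the tree.** The allowed set is an arc from $u_j$ or $a_j$ to the middle of $F_j$, for some $j$.

In the first case take $p=u_j$. The knot runs over $w_i$ and meets $W$ in one monotone arc. It is the basic loop of $w_i$.

In the second case take $p=a_j$. By Lemma 2(b), the knot is isotopic to the knot in (4) for $X_j$ and $T_i$.

**(6) $S_k$ and $T_i$.** Here $k\ne i$, and $p$ lies at height $0$, outside $\operatorname{int}\Delta\times\{0\}$. In particular, $T_i$ contains none of the $u_j$.

The knot runs over $w_i$ and meets $W$ in one arc, through $p,b_k,o,b_i$. Flatten the two legs to the segment $b_kb_i$. Flatten the chord of $S_k$ to a simple path in its top face that meets this segment only at $b_k$. The resulting arc in $W$ never ascends, so it is a chord. The knot is the basic loop of $w_i$.

**(7) $\widehat T_i$ and $\widehat T_k$.** Every point of their intersection is allowed, and we claim that the intersection is connected.

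If $T_i$ meets $T_k$, the intersection is the convex set $T_i\cap T_k$, possibly extended along a common boundary of their sleeves. In this case take $p$ in $T_i\cap T_k$ at height $3/2$.

Otherwise, their sleeves come from opposite feet of one handle $F_j$. The intersection is then a cone about the centre of its middle disc.

So there is just one knot. It runs over $w_i$ and $w_k$, and in the second case also once over $F_j$. It meets $W$ in a hoop and one or two U-shaped arcs in the tiles. After the hoop is pushed down, a horizontal plane separates it from the other arcs. Thus the knot is regular.

**(8) Two slabs, or a slab and the tree.** Each component of the allowed set is a vertical rectangle or a segment $c_l'c_l$. Take $p$ at height $-1/2$. The knot lies in $W$ and has a single maximum, at $o$. It is trivial in every embedding of $H$.

The knots in (6)–(8) turn, and those in (1)–(5) do not. Apply Lemma 4 to the following curves, in the order shown.

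| Curve | Handles $g,g'$ | Prescribed type |
|---|---|---|
| Basic loop of $F_j$ | $F_j,F_j$ | $K$ |
| Basic loop of $w_i$, if $T_i$ contains some $u_j$ | $w_i,w_i$ | $K$ |
| Basic loop of any other $w_i$ | $w_i,w_i$ | trivial |
| The knot in (3), for each pair | $F_j,F_k$ | $K$ |
| The knot in (4), for each pair in contact | $F_j,w_i$ | $K$ |
| The knot in (7), for each pair in contact | $w_i,w_k$ | trivial |

For each of these curves, no earlier curve runs over both indicated handles. So Lemma 4 applies. In the resulting embedding, all knots in (1)–(5) have type $K$, and all knots in (6)–(8) are trivial. ∎

## 6. Proof of Theorem A

### 6.1. Filling the exterior

**Proposition 9.** *For any embedding $H\subset S^3$, the closed exterior of $H$ can be divided into three balls $A_1,A_2,A_3$ with $A_l\cap\Gamma=\{c_l\}$ and the following property. When these balls are added as rooms, with doors $c_l$, every new contact knot turns and is trivial.*

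*Proof.* Regard $H$ as a regular neighbourhood of a graph $G$ with five vertices $q,q',q_1,q_2,q_3$. The vertex balls are
$$H_q=W\cap\{z\le-1/2\},\qquad H_{q'}=W\cap\{z\ge0\},$$
and the middle thirds of the $F_j$. The edges correspond to the remaining pieces:

- an edge $e$ from $q$ to $q'$, for $W\cap\{-1/2\le z\le0\}$;
- an edge $w_i$ from $q$ to $q'$, for each handle $w_i$;
- two edges $f_j^\pm$ from $q'$ to $q_j$, for the outer thirds of $F_j$.

Define paths starting at $q$ as follows. Put $\pi_0=e$. For $1\le i\le n$, let $\pi_i$ be $w_i$, followed by $f_j^\pm$ if the sleeve of $T_i$ runs along that edge. Each $\pi_i$ has distinct vertices, so its vertex balls and edge tubes form a ball $H(\pi_i)$. In particular $H(\pi_0)=W$.

Take a diagram of $G$. By Lemma 5, first remove the self-crossings of $e$ and of each $f_j^\pm$. Then remove those of each $\pi_i$, changing only $w_i$. Since $w_i$ lies in no other $\pi_k$, we obtain a diagram in which none of these paths crosses itself.

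By an ambient isotopy, put $G$ in book position with $q$ on the binding. Make $H$ a thin regular neighbourhood of $G$, respecting the vertex balls and edge tubes. Let $A_1,A_2,A_3$ be the closures of the three wedges minus $H$. They are balls, since $G$ meets each wedge only in its boundary.

The surface $H_q\cap\partial H$ is connected and meets the interior of every wedge. By a further isotopy preserving the pieces of $H$, we can place $c_l$ in the interior of the $l$th wedge. Then $A_l\cap\Gamma=\{c_l\}$.

The only new contacts are between an $A_l$ and a room $R_k$, or between two of the $A_l$. All their contact knots turn.

*Claim.* If $\beta$ is a chord of $H(\pi_i)$ from $c_l$ to a point $p\in A_l$, then $\beta$ and a chord of $A_l$ with the same ends form a trivial knot.

To prove the claim, move $p$ slightly off the pages if necessary. If $p\in H_q$, both ends lie in the disc $H_q\cap A_l$. The two chords are then parallel to the same arc in that disc, and the knot is trivial. Otherwise, by (C1), we may take $\beta$ to run radially from $c_l$ to $q$, along an initial segment of $\pi_i$, and radially out to $p$. The two radial segments extend the chord of $A_l$ to a chord of the whole wedge. Lemma 6 now proves the claim.

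Consider a contact of $A_l$ with $R_k$ at $p$. Let $\beta$ be the part of its contact knot in $H$. It consists of $\Gamma[c_l,b_k]$ and a chord of $R_k$.

Suppose first that $p\in S_k$. In the original coordinates on $W$, the arc $\beta$ rises to $o$ and then descends. If $p$ has height $0$, this holds after sliding that end slightly down the side of $W$. By (C3), $\beta$ is a chord of $W=H(\pi_0)$, and the claim applies.

Suppose instead that $p\in w_k\cup\widehat T_k$. Then $\beta$ begins with a hoop. Push the hoop down to a chord of $H_q$; this isotopy misses the rest of the knot. The remainder of $\beta$ runs through $w_k$, then possibly $T_k$, then possibly its sleeve. It meets the tube $w_k$ in a chord. Its part in $T_k$ consists of two segments, so it is a chord of the convex ball $H_{q'}$. Its part in the sleeve may be taken monotone along the handle. By (C2), $\beta$ is now a chord of $H(\pi_k)$, and the claim applies again.

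Finally, consider a contact of $A_l$ with $A_{l'}$ at $p$. Its tree path is a hoop. Push the hoop down to a chord of $H_q$, and take this chord to be two radii through $q$. The knot is then the union of a chord from $q$ to $p$ in each of two wedges. Both $q$ and $p$ lie in their common page, so the chords are parallel to the same arc in that page. The knot is trivial. ∎

### 6.2. Changing the tree

Propositions 8 and 9 give a house in $S^3$ in which the contact knots that turn are trivial and all others have type $K$.

Let $Q\subset\operatorname{int}\Pi$ be a small ball about $o$, missing $o'$ and the segments $o'u_j$. It is a book ball with pages $V_j\cap Q$ and sectors $X_j\cap Q$. The segment $oo'$ meets $\partial Q$ at an end $r$ of the binding. The legs meet $\partial Q$ at points $s_1,\dots,s_{m+3}$ in one page.

Replace $\Gamma\cap Q$ by the tree $\Lambda$ of Lemma 7. Keep the same rooms and doors. This is again a house. We check all its contact knots.

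*Contacts between $X_j$ and $X_k$.* The path $\Gamma[a_j,a_k]$ misses $Q$. These knots are unchanged and have type $K$.

*Contacts between $X_j$ and the tree at a point $p\in\operatorname{int}Q$.* By (C2), take the chord of $X_j$ to be a chord of $X_j\cap Q$ followed by a chord of the rest of $X_j$. By Lemma 7(c), the knot meets $Q$ in a chord. Outside $Q$ it agrees with the old contact knot of $X_j$ at $o$, which also meets $Q$ in a chord. So it has type $K$.

*All other contacts.* A contact point on $\partial Q$ can be moved out of $Q$ along the tree, so assume $p\notin Q$. Choose all chords of rooms to miss $Q$. Then the old and new knots agree outside $Q$.

If the old knot did not turn, then the new one either misses $Q$ or meets it in an arc $\Lambda[r,s_i]$. By Lemma 7(b), its type is still $K$.

If the old knot turned, then it was trivial and met $Q$ in a chord from some $s_i$ to some $s_k$. By Lemma 7(a), that chord has been replaced by an arc of type $K$. So the new knot has type $K$.

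Every contact knot now has type $K$. Proposition 3 proves Theorem A. ∎

## 7. The remaining results

### Proof of Theorem B

Let $P$ be the special spine dual to a triangulation given by Theorem A. A small ball $U$ about a true vertex is cut by $P$ into four balls $Z,Z_1,Z_2,Z_3$. The union $Q=Z_1\cup Z_2\cup Z_3$ is a book ball, and $Z\cap Q$ is a disc. Choose a point $r$ in the interior of this disc, on a page of $Q$ but off its binding.

Let $o$ now denote the vertex of $L$. Subdivide each loop of $L$ at a midpoint. By Lemma 5, there is a diagram in which none of the resulting edges crosses itself. Add a short crossing-free edge from $o$ to a new vertex $\omega$.

Put this graph in book position, with $\omega$ on the binding and all other vertices off it. Arrange that the edge interiors meet the binding in finitely many points, passing from one page to another at each. As in Lemma 7, identify the exterior of a small ball about $\omega$ with $Q$, preserving orientation.

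We obtain a graph $\Lambda$ in the pages of $Q$, consisting of an isotopic copy of $L$ and a stem from $o$ to $r$. By Lemma 6, the conclusion of Lemma 7(c) holds for every path that starts at $r$, follows the stem, and continues along at most one further edge.

Let $N$ be a thin regular neighbourhood of $\Lambda$ in $Q$. Form $P'$ by deleting $P\cap N$ from $P$, adding the frontier of $N$ in $Q$, and adding a meridian disc of $N$ at the midpoint of each loop. Thus $N$ opens into $Z$ at $r$. By the general position of $\Lambda$, the polyhedron $P'$ is simple.

Cutting $N$ along the meridian discs gives a ball. Hence cutting $S^3$ along $P'$ gives the old ball, with a thin neighbourhood of a boundary graph removed and another ball attached along a disc. So $P'$ is a spine.

Its singular graph is connected. Indeed, where $\Lambda$ crosses the binding, the deleted interval of the binding is replaced by a detour in the third page. The singular arcs along the two sides of the tubes, together with the boundaries of the meridian discs, form a connected set, because $\Lambda$ cut at the midpoints is a tree. This set joins the two ends of the interval deleted from the singular graph at $r$. By Lemma 1(a), $P'$ is special.

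There are three kinds of walls to consider.

1. A wall containing part of an old wall has the same dual knot as that old wall, so it has type $K$.
2. Consider a wall containing a point between $N$ and $Z_j$. Its dual knot enters $U$ through $Z$, passes through $r$, follows $\Lambda$ to that point, and leaves through $Z_j$. It meets $Q$ in a chord by the observation above, and hence meets $U$ in a chord by (C2). It is therefore isotopic to the old dual knot between $Z$ and $Z_j$, which has type $K$.
3. The remaining walls are the meridian discs. The ball obtained by cutting $N$ along them is a cone with apex $o$ in which the half-loops of $L$ are radii. This remains true after the rest of the cut-open sphere is attached along the disc at $r$. So the edges dual to these walls can be taken, simultaneously, to be the loops of $L$.

An ambient isotopy returns $L$ to its given position. This proves the first assertion.

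For the second, given knot types $K_1,\dots,K_t$, take $K=K_1$ and a bouquet whose loops have types $K_1,\dots,K_t$. The converse is immediate. ∎

### Proof of Theorem C

By Pezzana's theorem [Pe], every closed connected 3-manifold $M$ has a triangulation with exactly four vertices in which each tetrahedron is embedded. Remove the interior of one tetrahedron to obtain $M_0$. All four vertices lie in $\partial M_0$.

Take a triangulation from Theorem A. Replace one of its tetrahedra $\Theta$ by $M_0$, identifying $\partial M_0$ with $\partial\Theta$ compatibly with orientations and retaining the face pairings. The result is a one-vertex triangulation of $M\mathbin{\#}S^3\cong M$.

Identify a collar of $\partial M_0$ with $\Theta\setminus\operatorname{int}\Theta_0$, where $\Theta_0$ is a smaller concentric tetrahedron. This exhibits the ball $B=S^3\setminus\operatorname{int}\Theta_0$ inside the new manifold. Every old edge is a knot of type $K$ in $B$, so it has $K$ as a local knot.

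Every new edge comes from a proper arc in $M_0$ joining two distinct corners. Choose the collar to meet that arc in two fibres. The edge then meets $B$ in a single arc. Completing this arc by two radii of $\Theta_0$ gives the loop in $S^3$ formed by the two radii of $\Theta$ to those corners. Sliding the centre of $\Theta$ to the midpoint of the edge between the corners isotopes this loop to an old edge. So the arc in $B$ has type $K$. ∎

### Proof of Corollary D

Apply Theorem C with $K$ the figure-eight knot. In the universal cover, each component of the preimage of an edge has $K$ as a local knot.

Under our hypothesis, any Seifert fibration lifts either to a Seifert fibration of $S^3$ or to a product foliation of $\mathbb R^3$ by lines [Sc, §3]. The lifted fibres are therefore unknots, torus knots, or unknotted lines. None of these has the figure-eight knot as a local knot. So no edge is isotopic to a fibre.

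The statement about lens spaces follows because the core of a Heegaard solid torus is a fibre of some Seifert fibration. ∎
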